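\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\xp}{{\perp_{\bx}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cliff}{Cliff}

\title{The Isometry-Dual Property in Flags of\\ Algebraic Geometry Codes of Length Below $2g+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
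\maketitle

\begin{abstract}
Let $P$ be a rational place and $G$ a divisor of a function field of genus $g$. For lengths $n\ge 2g+2$, the flag of codes $C_\cL(D,aP+G)$, $a\in\Z$, is known to be isometry-dual exactly when $E=(n+2g-2-2\deg G)P+2G-D$ is canonical, and this criterion is known to fail for $n=2g+1$. We determine all isometry-dual flags, for arbitrary $G$ and $D$, in the range $n\ge n_0$. The bound $n_0\le 2g+2$ is given by the Clifford index and by a gonality weighted at $P$. It is smaller than $2g+2$ for every non-hyperelliptic curve of genus at least $3$, and it equals $g+3$ or $g+4$ for a general pointed curve. In this range there is exactly one further family of isometry-dual flags, produced by a base point of the middle divisor of the flag. For the Hermitian function field we list the resulting two-point flags and show that $n_0$ cannot be lowered if constant field extensions are allowed. For Kummer extensions $y^m=f(x)$ and the usual Galois-invariant divisors $D$ we give a criterion valid in every length. In particular, a two-point flag is isometry-dual if and only if $m$ divides $2b+1$, as soon as $D$ contains one split fiber.
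\end{abstract}

\begin{quote}
{\bf MSC classification codes:} 14G50, 11T71, 94B27, 14H51
\end{quote}

\section{Introduction}

The parity checks of a linear code $C\subseteq\fq^n$ form its dual code $C^\perp$. When codes come in an increasing chain, it is useful to know whether their duals belong, up to a scaling of the coordinates, to the same chain. Following Geil, Munuera, Ruano and Torres \cite{GMRT}, a flag $C^{(0)}\subsetneq\dots\subsetneq C^{(s)}$ is called \emph{isometry-dual} if a single vector $\bx\in(\fq^*)^n$ satisfies $C^{(j)}=\bx\cdot (C^{(s-j)})^\perp$ for every $j$.

Algebraic geometry codes supply many flags. Take a function field $\cF/\fq$ of genus $g$, a sum $D=P_1+\dots+P_n$ of distinct rational places, a further rational place $P$, and a divisor $G$ whose support avoids that of $D$. As $a$ runs over $\Z$, the codes
\begin{equation}\label{e:flag}
\cdots\subseteq C_\cL(D,aP+G)\subseteq C_\cL(D,(a+1)P+G)\subseteq\cdots
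\end{equation}
form, after removing repetitions, a complete flag of $\fq^n$. This flag is isometry-dual whenever
\begin{equation}\label{e:E}
E=(n+2g-2-2\deg G)P+2G-D
\end{equation}
is a canonical divisor. The difficulty lies in the converse.

For $G=0$ the converse was proved in \cite{GMRT} when $n>2g+2$. Bras-Amor\'os, Duursma and Hong \cite{BDH} reached $n\ge 2g+2$, gave counterexamples with $n=2g+1$, and found numerical restrictions on shorter isometry-dual flags. Bras-Amor\'os, Castellanos and Quoos \cite{BCQ1} treated a central segment of \eqref{e:flag} for $G=bQ$, $b\ge0$ and $n\ge 2g+2b+2$. In \cite{BCQ2} they extended the criterion to complete flags of many-point codes with $n\ge2g+2$, which is the strongest result we know of. The proofs in \cite{GMRT,BCQ1,BCQ2} pass from an equality of codes to an equivalence of divisors. This step goes back to Munuera and Pellikaan \cite{MP}, whose theorem assumes $\deg D>2g+2$, as does its recent extension to places of higher degree \cite{DP}.

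In this work we classify isometry-dual flags below the bound $2g+2$. We attach to $(\cF,P)$ an integer $n_0$, independent of $G$ and $D$, with $g+3\le n_0\le 2g+2$. Theorem~\ref{t:main} says that, for $n\ge n_0$, the flag \eqref{e:flag} is isometry-dual if and only if $E$ is canonical or
$$E\sim K+T-T',$$
where $K$ is canonical, $T$ is a base point of the middle divisor of the flag, and $T,T'$ are rational places avoiding explicit finite sets. For $n\ge 2g+2$ there are no such base points, and we recover the criterion of \cite{BCQ2}. For a general pointed curve $n_0\le g+4$, so the required length is essentially halved. Theorem~\ref{t:general} gives a second bound, valid on every curve for general $G$. On the Hermitian curve it is at most about $1.172\,g$.

Our proof does not compare two single codes. We view $\bx$ as a linear form on a Riemann--Roch space and show that it factors through an effective divisor of degree at most $g$. The whole flag then forces this divisor to have degree at most one. The passage from a linear form that annihilates products to a divisor of small Clifford index is modeled on the work of Green and Lazarsfeld on normal generation \cite{GL}. Detecting non-orthogonal pairs by their pole orders is the pivot argument of \cite{BDH}. Base points of divisors of degree $2g-1$ already cause exceptions in \cite{MP}.

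The paper is organized as follows. Section~2 fixes notation. Section~3 defines $n_0$ and proves the estimates on Riemann--Roch spaces. Section~4 contains the classification. Section~5 treats the Hermitian function field and the sharpness of $n_0$. In Section~6 we remove the length hypothesis from the criterion of \cite{BCQ1} for Kummer extensions.

\section{Preliminaries}

Throughout, $\cF/\fq$ has genus $g\ge1$, $K$ is a canonical divisor, and $i(A)=\ell(K-A)$. The Riemann--Roch theorem reads $\ell(A)=\deg A+1-g+i(A)$. Our general reference is \cite{St}.

A rational place $R$ is a \emph{base point} of $A$ if $\cL(A-R)=\cL(A)$. By Riemann--Roch,
\begin{equation}\label{e:bp}
\begin{split}
R\text{ is a base point of }A&\iff i(A-R)=i(A)+1\\
&\iff A\sim K+R-F\text{ for some }F\ge0\text{ with }R\notin\supp F.
\end{split}
\end{equation}

For $\bx\in(\fq^*)^n$, let $C^\xp$ be the orthogonal of $C$ under the nondegenerate form $\sum_jx_ju_jv_j$. For a function $f$ without poles on $D$, put
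$$\varphi(f)=\sum_{j=1}^nx_jf(P_j).$$
Let $A$ be a divisor with support disjoint from $D$. By \cite[Theorem 2.2.8]{St}, $C_\cL(D,A)^\perp$ consists of the residue vectors of the differentials $\omega$ with $(\omega)\ge A-D$. Hence, if $\omega$ has a simple pole at every $P_j$ and $x_j=\res_{P_j}\omega$, then
\begin{equation}\label{e:dual}
C_\cL(D,A)^\xp=C_\cL(D,D+(\omega)-A).
\end{equation}

We index the flag \eqref{e:flag} by degree, and write
$$G_a=G+(a-\deg G)P,\qquad C_a=C_\cL(D,G_a),\qquad d_a=\dim C_a=\ell(G_a)-\ell(G_a-D).$$
The codes $C_a$ are the \emph{members} of the flag. We also put
$$N=n+2g-2,\qquad h=\lfloor N/2\rfloor=g-1+\lfloor n/2\rfloor,\qquad \Lambda=G_a+G_{N-a}.$$
The divisor $\Lambda$ does not depend on $a$, and $E=\Lambda-D$. We call $G_h$ the \emph{middle divisor}. Finally, let
$$H=\{a\in\Z:\ell(G_a)\ne\ell(G_{a-1})\}=\{a\in\Z:i(G_a)=i(G_{a-1})\}.$$

We say that $\bx$ \emph{dualizes} the flag if $C_a^\xp$ is a member for every $a$. Since $C^\xp=\bx^{-1}\cdot C^\perp$ and there is one member of each dimension, the flag is isometry-dual if and only if some $\bx$ dualizes it.

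\begin{lemma}\label{l:basic}
\begin{enumerate}[(1)]
\item If $\bx$ dualizes the flag, the pairing $(f,f')\mapsto\varphi(ff')$ on $\cL(G_a)\times\cL(G_b)$ has rank $\max\{0,d_a+d_b-n\}$.
\item If $\bx$ dualizes the flag, $C_b\subseteq C_a^\xp$ and $C_{b+1}\not\subseteq C_a^\xp$, then $C_a^\xp=C_b$.
\item $C_\cL(D,\Lambda+P)=\fq^n$, and $C_\cL(D,\Lambda)\ne\fq^n$ if and only if $E$ is canonical.
\end{enumerate}
\end{lemma}
\begin{proof}
The members are totally ordered. This gives (2), and also $\dim(C_a\cap C_b^\xp)=\min\{d_a,n-d_b\}$, which gives (1). The two codes in (3) have dimensions $(n+g)-g$ and $n+g-1-\ell(E)$. As $\deg E=2g-2$, we have $\ell(E)\ge g$ if and only if $E$ is canonical.
\end{proof}

\section{Dimension of the Riemann--Roch spaces attached to an isometry-dual flag}

The Clifford index of a divisor $A$ is
$$\Cliff(A)=\deg A-2\ell(A)+2=g+1-\ell(A)-i(A).$$

\begin{definition}\label{d:n0}
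Let $c$ be the minimum of $\lfloor (g-1)/2\rfloor$ and of the numbers $\Cliff(A)$ with $\ell(A)\ge2$ and $i(A)\ge2$. Let
$$\mu=\min\{j+2\deg B: j\ge0,\ B\ge0,\ \ell(jP+B)\ge2\},$$
and define
$$n_0=2g+2-\min\{2c,\ \mu-2\}.$$
\end{definition}

Clifford's theorem gives $c\ge0$. The number $\mu$ is at least the gonality of $\cF$, hence at least $2$, and it is at most the first positive pole number at $P$. Thus $g+3\le n_0\le2g+2$.

\begin{example}\label{ex:general}
If $g\ge3$ and the curve is not hyperelliptic over $\overline{\mathbb F}_q$, then $c\ge1$ and $\mu\ge3$, so $n_0\le 2g+1$.

Now take a general pointed curve over $\overline{\mathbb F}_q$, and any finite field of definition. By the Brill--Noether theorem in the characteristic-free form of \cite[Theorem 1.1]{O}, a linear series of degree $d$ and dimension $r$, whose ramification sequence at $P$ has sum $w$, exists only if $(r+1)(d-r)-rg-w\ge0$. This gives $\ell(A)i(A)\le g$ for all $A$, and so $c=\lfloor(g-1)/2\rfloor$. A pencil containing $jP+B$ has $w\ge j-1$, and so $\mu=g+1$. Therefore $n_0=g+3$ for odd $g$, and $n_0=g+4$ for even $g$.
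\end{example}

\begin{lemma}\label{l:cliff}
\begin{enumerate}[(1)]
\item If $2\le\ell(A)\le g/2+1$, then $\Cliff(A)\ge c$.
\item If $n\ge n_0$ and $\deg A\ge h-2$, then $i(A)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $i(A)\ge2$ this is the definition. Otherwise $\Cliff(A)\ge g-\ell(A)\ge\lceil g/2\rceil-1=\lfloor(g-1)/2\rfloor$.

(2) If $i(A)\ge2$, then $\ell(A)\ge h+1-g=\lfloor n/2\rfloor\ge g+1-c\ge2$. Hence $\Cliff(A)\le c-2$, against the definition of $c$.
\end{proof}

The next proposition is the main step. It uses all members of the flag at once.

\begin{proposition}\label{p:T}
Suppose that $n\ge g+1$ and that $\bx$ dualizes the flag. Then there are divisors $0\le T\le S$ with $S\sim G_g$ such that $\varphi$ vanishes on $\cL(\Lambda-T)$ and
\begin{equation}\label{e:key}
i(G_a-T)+i(G_{N-a}-T)\ge\deg T\qquad\text{for all }a\in\Z.
\end{equation}
\end{proposition}
\begin{proof}
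Let $a_1=\min H$. Then $a_1\le g$, and $\cL(G_{a_1})$ is spanned by one function $f$. The divisor $S=(f)+G_g$ is effective of degree $g$. Since $N-g\ge2g-1$, we have $\ell(G_{N-g})=n-1$, and so $d_{a_1}+d_{N-g}\le n$. By Lemma~\ref{l:basic}(1), $\varphi$ vanishes on
$$f\cdot\cL(G_{N-g})=\cL(\Lambda-S).$$
Choose $T$ minimal among the divisors $0\le T\le S$ such that $\varphi$ vanishes on $\cL(\Lambda-T)$, and put $\delta=\deg T$.

For a divisor $A$ define
$$A|_T=\bigoplus_{R\in\supp T}\{z\in\cF:v_R(z)\ge-v_R(A)\}\big/\{z\in\cF:v_R(z)\ge-v_R(A-T)\}.$$
This is a free module of rank one over the ring $0|_T$, and it has dimension $\delta$ over $\fq$. The natural map $\cL(A)\to A|_T$ has kernel $\cL(A-T)$. For $A=\Lambda$ the map is onto, because $\deg(\Lambda-T)\ge2g-1$. So $\varphi$ induces a linear form $\bar\varphi$ on $\Lambda|_T$.

We claim that the pairing $(u,v)\mapsto\bar\varphi(uv)$ between $G_a|_T$ and $G_{N-a}|_T$ is perfect. Otherwise $\bar\varphi$ vanishes on $u\cdot(G_{N-a}|_T)$ for some $u\ne0$. This is a nonzero submodule of $\Lambda|_T$. It contains a minimal one, which is the kernel of $\Lambda|_T\to\Lambda|_{T-R}$ for some $R\in\supp T$. Then $\varphi$ vanishes on $\cL(\Lambda-T+R)$, contradicting the choice of $T$.

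The image of $\cL(G_a)$ in $G_a|_T$ has dimension
$$r_a=\ell(G_a)-\ell(G_a-T)=\delta+i(G_a)-i(G_a-T).$$
By the claim, the pairing $\varphi(ff')$ on $\cL(G_a)\times\cL(G_{N-a})$ has rank at least $r_a+r_{N-a}-\delta$. By Lemma~\ref{l:basic}(1), its rank is at most the nonnegative number
$$\ell(G_a)+\ell(G_{N-a})-n=i(G_a)+i(G_{N-a}).$$
Comparing the two bounds gives \eqref{e:key}.
\end{proof}

\begin{proposition}\label{p:deg}
If $n\ge n_0$, the divisor $T$ of Proposition~\ref{p:T} has degree at most one.
\end{proposition}
\begin{proof}
Suppose that $\delta=\deg T\ge2$, and put $Y_a=K+T-G_a$. As $a$ grows, $\ell(Y_a)$ decreases in steps of at most one, from arbitrarily large values to zero. For $j\ge1$ let $t_j$ be the largest $a$ with $\ell(Y_a)=j$, and let $e_j=\deg Y_{t_j}=2g-2+\delta-t_j$. For $1\le j\le\delta$, inequality \eqref{e:key} with $a=t_j+1$ gives $\ell(Y_{N-t_j-1})\ge\delta+1-j$. Hence $t_j+t_{\delta+1-j}\ge N-1$, that is,
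\begin{equation}\label{e:ej}
e_j+e_{\delta+1-j}\le2g-1+2\delta-n.
\end{equation}

Suppose $\delta=2$. Choose an effective $B\sim Y_{t_1}$. Then $Y_{t_2}\sim(e_2-e_1)P+B$, so $\mu\le e_1+e_2\le2g+3-n$. This contradicts $n\ge 2g+4-\mu$.

Suppose $\delta\ge3$, and take $j=\lceil\delta/2\rceil$. Since $\delta\le g$, both $j$ and $\delta+1-j$ lie between $2$ and $g/2+1$. Lemma~\ref{l:cliff}(1) and \eqref{e:ej} give
$$2c\le\Cliff(Y_{t_j})+\Cliff(Y_{t_{\delta+1-j}})=e_j+e_{\delta+1-j}-2\delta+2\le2g+1-n.$$
This contradicts $n\ge2g+2-2c$.
\end{proof}

\section{The isometry-dual property for short algebraic geometry codes}

\begin{theorem}\label{t:main}
Let $\cF/\fq$ be a function field of genus $g\ge1$, and let $P,P_1,\dots,P_n$ be distinct rational places. Put $D=P_1+\dots+P_n$, and let $G$ be any divisor with support disjoint from $D$. If $n\ge n_0$, the flag \eqref{e:flag} is isometry-dual if and only if one of the following holds.
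\begin{enumerate}[(a)]
\item The divisor $E$ in \eqref{e:E} is canonical.
\item There are distinct rational places $T,T'\notin\supp D$ and an effective divisor $F$ such that
$$G_h\sim K+T-F,\qquad E\sim K+T-T',\qquad T\notin\supp F,\qquad T'\notin(\supp F)\setminus\{P\}.$$
\end{enumerate}
Each of (a) and (b) is sufficient for every $n\ge1$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} In case (a), take $\omega$ with $(\omega)=E$ and let $\bx$ be its residue vector. Then \eqref{e:dual} gives $C_a^\xp=C_{N-a}$ for all $a$.

In case (b), take $\omega$ with $(\omega)=E-T+T'$. It has a simple pole at every $P_j$; let $\bx$ be its residue vector. For $a\le h$, formula \eqref{e:dual} gives
\begin{equation}\label{e:pair}
C_\cL(D,G_a-T)^\xp=C_\cL(D,G_{N-a}+T').
\end{equation}
We identify both codes, using
\begin{equation}\label{e:F}
G_{N-a}+T'-D\sim K+T-G_a\sim F+(h-a)P.
\end{equation}
If $T=P$, then $C_\cL(D,G_a-T)=C_{a-1}$. If $T\ne P$, then $T$ is a base point of $G_a$ by \eqref{e:bp}, and this code is $C_a$. If $T'=P$, the right side of \eqref{e:pair} is $C_{N-a+1}$. If $T'\ne P$, then $T'$ is not a base point of \eqref{e:F}. Hence
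$$\cL(G_{N-a}+T')=\cL(G_{N-a})+\cL(G_{N-a}+T'-D),$$
and the right side of \eqref{e:pair} is $C_{N-a}$.

So \eqref{e:pair} pairs members with members. Every index occurs in this pairing, except for one index $b$ when $n$ is odd and $P\in\{T,T'\}$. Namely, $b=h$ if $T=P$, and $b=h+1$ if $T'=P$. In that case $C_{b+1}=C_{b-1}^\xp$, so $d_{b+1}-d_{b-1}=n-2d_{b-1}$ is odd and at most $2$. Thus $C_b$ equals $C_{b-1}$ or $C_{b+1}$, and $\bx$ dualizes the flag.

\medskip
\emph{Necessity.} Suppose that $\bx$ dualizes the flag and that $E$ is not canonical. By Lemma~\ref{l:basic}(3), no nonzero vector is orthogonal to $C_\cL(D,\Lambda)$. So the divisor $T$ of Proposition~\ref{p:T} is nonzero, and by Proposition~\ref{p:deg} it is a rational place. If $T=P_j$, then $\varphi$ agrees on $\cL(\Lambda)$ with a multiple of evaluation at $P_j$. Changing the $j$-th entry of $\bx$ would then give a nonzero vector orthogonal to $C_\cL(D,\Lambda)$. Hence $T\notin\supp D$.

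Since $\bx\in C_\cL(D,\Lambda-T)^\perp$, it is the residue vector of a differential $\omega$ with $(\omega)\ge E-T$. Comparing degrees,
$$(\omega)=E-T+T'$$
for a rational place $T'$. We have $T'\ne T$ because $E$ is not canonical, and $T'\notin\supp D$ because no $x_j$ is zero. For nonzero $f\in\cL(G_a)$ and $f'\in\cL(G_b)$,
\begin{equation}\label{e:poles}
(ff'\omega)\ge(N-a-b)P-T+T'-D.
\end{equation}
By the residue theorem, $\varphi(ff')\ne0$ whenever $ff'\omega$ has exactly one pole outside $\supp D$ and that pole is simple. It remains to find $F$.

\medskip
\emph{Case 1: $T\ne P$.} We first show that $T$ is a base point of $G_a$ for all $a\le h$. If not, let $\beta\le h$ be the least integer such that $T$ is not a base point of $G_\beta$, and take $f\in\cL(G_\beta)\setminus\cL(G_\beta-T)$. As $2\beta\le N$, the only pole of $f^2\omega$ outside $\supp D$ is a simple pole at $T$. So $\varphi(f^2)\ne0$, and Lemma~\ref{l:basic}(1) gives $2d_\beta>n$. Therefore
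$$\ell(G_{h-1}-T)\ge\ell(G_{\beta-1}-T)=\ell(G_{\beta-1})\ge d_\beta-1\ge\lfloor n/2\rfloor.$$
By Riemann--Roch $i(G_{h-1}-T)\ge2$, which contradicts Lemma~\ref{l:cliff}(2).

Now \eqref{e:bp} and Lemma~\ref{l:cliff}(2) give $i(G_{h-1})+1=i(G_{h-1}-T)\le1$. So $G_a$ is non-special for $a\ge h-1$, and every $a\ge h$ lies in $H$. By \eqref{e:bp} there is an effective $F\sim K+T-G_h$ with $T\notin\supp F$, and $\ell(F)=1$. If $T'=P$, we have (b).

Suppose $T'\ne P$. Take $f\in\cL(G_h)\setminus\cL(G_{h-1})$ and $f'\in\cL(G_{N-h+1})\setminus\cL(G_{N-h})$. Since $f\in\cL(G_h-T)$, the only pole of $ff'\omega$ outside $\supp D$ is a simple pole at $P$. Thus $C_{N-h+1}\not\subseteq C_h^\xp$. On the other hand,
$$C_h^\xp=C_\cL(D,G_h-T)^\xp=C_\cL(D,G_{N-h}+T')\supseteq C_{N-h}.$$
By Lemma~\ref{l:basic}(2), the last inclusion is an equality. But $\ell(G_{N-h}+T')=\ell(G_{N-h})+1$, so the kernels of evaluation differ: $\cL(G_{N-h}+T'-D)\ne\cL(G_{N-h}-D)$. Since $G_{N-h}+T'-D\sim F$, the place $T'$ is not a base point of $F$. As $\ell(F)=1$, this means $T'\notin\supp F$, and (b) holds.

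\medskip
\emph{Case 2: $T=P$.} Here $T'\ne P$. Inequality \eqref{e:key} with $a=h$ gives $i(G_{h-1})\ge1$, while Lemma~\ref{l:cliff}(2) gives $i(G_{h-2})\le1$. So exactly one integer $a_0\ge h-1$ lies outside $H$, and $a_0\ge h$. The space $\cL(K-G_a)$ is the same line for all $h-1\le a<a_0$, and it is zero for $a\ge a_0$. Put
$$\theta_a=\ell(K-G_a)-\ell(K-G_a-T').$$
Because $T'\ne P$, the number $\theta_a$ has a constant value $\theta\in\{0,1\}$ for $h-1\le a<a_0$. It is zero for $a\ge a_0$.

By \eqref{e:dual}, $C_a^\xp=C_\cL(D,G_{N-1-a}+T')\supseteq C_{N-1-a}$. Adding $T'$ to $G_{N-1-a}$ raises the dimension of the Riemann--Roch space by $1-\theta_{N-1-a}$. It raises the dimension of the kernel of evaluation by $\theta_a$, since $G_{N-1-a}+T'-D\sim K-G_a$. Hence
\begin{equation}\label{e:theta}
0\le\dim C_a^\xp-d_{N-1-a}=1-\theta_a-\theta_{N-1-a}.
\end{equation}

The sets $\{h,N-h\}$ and $\{h-1,N-h+1\}$ are disjoint, so one of them avoids $a_0$. Thus there is $a\in\{h-1,h\}$ with $a,N-a\in H$. Take $f\in\cL(G_a)\setminus\cL(G_{a-1})$ and $f'\in\cL(G_{N-a})\setminus\cL(G_{N-a-1})$. By \eqref{e:poles} and the choice of $f,f'$, the only pole of $ff'\omega$ outside $\supp D$ is a simple pole at $P$. So $C_{N-a}\not\subseteq C_a^\xp$, and Lemma~\ref{l:basic}(2) gives $C_a^\xp=C_{N-1-a}$. By \eqref{e:theta}, $\theta_a+\theta_{N-1-a}=1$. Both indices are at least $h-1$, so $\theta=1$.

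If $a_0>h$, then $\theta_h=\theta_{N-1-h}=1$, because $N-1-h\in\{h-1,h\}$. This contradicts \eqref{e:theta}. Hence $a_0=h$. Let $F$ be the unique effective divisor equivalent to $K-G_{h-1}=K+P-G_h$. Then $P\notin\supp F$ because $i(G_h)=0$, and $T'\notin\supp F$ because $\theta_{h-1}=1$. So (b) holds.
\end{proof}

By \eqref{e:bp}, case (b) requires a base point of the middle divisor. Together with Lemma~\ref{l:basic}(3), this gives the following statement.

\begin{corollary}\label{c:bpf}
Suppose that $n\ge n_0$ and that $G_h$ has no rational base point outside $\supp D$. The following are equivalent.
\begin{enumerate}[(1)]
\item The flag \eqref{e:flag} is isometry-dual.
\item The divisor $E$ is canonical.
\item $C_\cL(D,\Lambda+P)\ne C_\cL(D,\Lambda)$.
\end{enumerate}
\end{corollary}

If $n\ge2g+2$, then $h\ge2g$ and both hypotheses hold automatically. This case is the criterion of \cite{BCQ2}. For $G=bQ$, item (3) is the condition $n+2g-1-2b\in H^*_{2b}$ of \cite{BCQ1}.

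\begin{corollary}\label{c:onepoint}
Suppose that $K\sim(2g-2)P$, that is, the Weierstrass semigroup at $P$ is symmetric. For $n\ge n_0$, the flag of one-point codes $C_\cL(D,aP)$ is isometry-dual if and only if either $D\sim nP$, or $n\in\{2g,2g+1\}$ and $D\sim(n-1)P+R$ for a rational place $R\notin\supp D$.
\end{corollary}
\begin{proof}
Case (a) reads $D\sim nP$. Since $1\in\cL(hP)$, the only possible base point of $hP$ is $P$. If $P$ is one, then $i((h-1)P)=1$ and $i(hP)=0$, by \eqref{e:bp} and Lemma~\ref{l:cliff}(2). This happens exactly for $h=2g-1$, and then $F=0$.
\end{proof}

The Hermitian flags of \cite{BDH} with $n=2g+1$ and $D\sim 2gP+(0,0)$ are instances of the second alternative.

The bound $n_0$ serves all divisors $G$ at once. For most $G$, Proposition~\ref{p:T} gives another bound, which depends only on the gaps at $P$.

\begin{theorem}\label{t:general}
Let $\gamma_1<\dots<\gamma_g$ be the Weierstrass gaps at $P$. Suppose that $G_g\sim S$, where $S$ is effective and non-special, and that
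\begin{equation}\label{e:gen}
i(jP+F)=\max\{0,\ i(jP)-\deg F\}\qquad\text{for all }j\ge0\text{ and }0\le F\le S,\ F\ne S.
\end{equation}
If $n\ge n_1:=2+\min_j(\gamma_j+\gamma_{g+1-j})$, then the flag \eqref{e:flag} is isometry-dual if and only if $E$ is canonical.
\end{theorem}
\begin{proof}
Only necessity needs proof. We have $n_1\ge g+3$, and $S$ is the only effective divisor in its class. So Proposition~\ref{p:T} gives a divisor $T\le S$. Suppose that $\delta=\deg T\ge1$, and put $F=S-T$. Since $i(\gamma_jP)=g-j$, condition \eqref{e:gen} gives
$$i(G_{g+\gamma_j}-T)=i(\gamma_jP+F)=\max\{0,\delta-j\}\qquad(1\le j\le g).$$
Choose $j$ attaining the minimum in $n_1$, and let $a=g+\gamma_j$. Then $N-a\ge g+\gamma_{g+1-j}$. The left side of \eqref{e:key} is therefore at most
$$\max\{0,\delta-j\}+\max\{0,\delta-g-1+j\}\le\max\{\delta-1,\ 2\delta-g-1\}<\delta,$$
a contradiction. So $T=0$, and $E$ is canonical by Lemma~\ref{l:basic}(3).
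\end{proof}

Condition \eqref{e:gen} is automatic when $S$ is a single place of degree $g$. Moreover, general points impose independent conditions on a given linear system, and only the values $j\le2g-2$ matter. So the hypotheses on $S$ hold on a dense open subset of the $g$-th symmetric power of the curve.

\section{The isometry-dual property for short Hermitian codes}

In this section $\cF$ is defined by $y^{q+1}=x^q+x$ over $\mathbb F_{q^2}$, or over a finite extension of $\mathbb F_{q^2}$. Its genus is $g=q(q-1)/2$. Let $P$ be the place at infinity and $Q$ the place at the origin. Then $(x)=(q+1)(Q-P)$, the function $y$ has pole divisor $qP$ and is a local parameter at $Q$, and $(dy)=(2g-2)P$.

By Noether's theorem, valid in every characteristic \cite[Theorem 2.1]{H}, a smooth plane curve of degree $d$ has gonality $d-1$, and it has Clifford index $d-4$ if $d\ge5$. In particular, two equivalent effective divisors of $\cF$ of degree less than $q$ are equal. It also follows that $\mu=q$, and that $2c\ge2(q-3)\ge q-2$ for $q\ge4$. For $q=2,3$ we have $c=q-2$. Thus, for every $q$,
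$$n_0=2g+4-q.$$

\begin{theorem}\label{t:herm}
Let $b\in\Z$, and let $D$ be any sum of $n\ge2g+4-q$ distinct rational places other than $P$ and $Q$. Put $e=g-\lfloor n/2\rfloor$. The flag $\bigl(C_\cL(D,aP+bQ)\bigr)_{a\in\Z}$ is isometry-dual if and only if one of the following holds, where $R$ denotes some rational place outside $\supp D$.
\begin{enumerate}[(1)]
\item $D\sim(n-2b)P+2bQ$.
\item $e\ge0$, $b\equiv1\pmod{q+1}$, and $D\sim(n-2)P+Q+R$.
\item $e\ge0$, $b\equiv-e\pmod{q+1}$, and $D\sim(n+2e-1)P-2eQ+R$, with $R\ne Q$ if $e>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Multiplying by a power of $x$, we may assume $-q/2\le b\le(q+1)/2$. Case (a) of Theorem~\ref{t:main} is (1). The two equivalences in case (b) read
$$bQ+F\sim T+(b+e-1)P,\qquad D\sim(n-2b)P+2bQ-T+T'.$$
Thus $e=\deg F\ge0$, and the bound on $n$ gives $e\le(q-3)/2$.

If $b\ge1$, both sides of the first equivalence are effective of degree $b+e<q$, so they are equal. This happens exactly when $b=1$, $T=Q$ and $F=eP$.

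If $b\le0$, rewrite it as $F+(1-b)P\sim T-bQ+eP$. Both sides are effective of degree $e+1-b<q$, so they are equal. With $T\notin\supp F$, this happens exactly when $T=P$, $b=-e$ and $F=eQ$.

Putting $R=T'$ gives (2) and (3). The excluded value $R=T$ gives (1) again.
\end{proof}

\begin{example}
After a constant field extension, case (b) occurs in every length $n_0\le n\le2g+1$. Let $R\ne P,Q$ be rational and put $A=(n-2)P+Q+R$. For any point $R'$ over the algebraic closure, the divisor $(2g-n)P+R'$ has degree less than $q$, so it is not equivalent to an effective divisor containing $Q+R$. Hence $i(A-R')=0$, and $A$ has no base points. Choose $u$ with pole divisor $A$. It has a simple pole, so it is separating. Over a suitable finite extension, some $u-\lambda$ therefore has $n$ distinct rational zeros. Their sum $D$ satisfies (2) with $b=1$, and it does not satisfy (1).
\end{example}

We now show that Theorem~\ref{t:main} is false with $n_0-1$ in place of $n_0$, even for two-point codes.

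\begin{proposition}\label{p:sharp}
Let $q\ge4$, $G=2Q$ and $n=n_0-1=2g+3-q$. Over some finite extension of $\mathbb F_{q^2}$ there is a divisor $D$ of degree $n$ for which the flag \eqref{e:flag} is isometry-dual, although neither (a) nor (b) holds.
\end{proposition}
\begin{proof}
Choose rational places $R_1,R_2\notin\{P,Q\}$ with $y(R_1)\ne y(R_2)$. For every $j\in\Z$,
\begin{equation}\label{e:same}
\ell(jP-2Q)=\ell(jP-R_1-R_2)=\begin{cases}\ell(jP)-2&\text{if }j\ge q,\\0&\text{if }j<q.\end{cases}
\end{equation}
The function $u_1=y^{q-1}/x$ has pole divisor $(n-4)P+2Q$, and $u_1=y^{-2}+O(1)$ at $Q$. We have $i((n-4)P+R_k)=\ell((q-1)P-R_k)=0$ for $k=1,2$. So some $u_2\in\cL((n-4)P+R_1+R_2)$ has poles at both $R_1$ and $R_2$. For a suitable $\lambda\ne0$, the function $u=u_1+\lambda u_2+\lambda'$ has pole divisor $(n-4)P+2Q+R_1+R_2$. It is separating. So we may choose $\lambda'$, and extend the constants, in such a way that its zero divisor $D$ is a sum of $n$ distinct rational places.

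Let $\bx$ be the residue vector of $\omega=dy/u$. We have
$$(\omega)=(4g-3-q)P+2Q+R_1+R_2-D,\qquad \omega=(y^2+O(y^4))\,dy\ \text{ at }Q.$$
Let $a+a'=4g-3-q$, $f\in\cL(aP+2Q)$ and $f'\in\cL(a'P+2Q)$. Then $\varphi(ff')=-\res_Q(ff'\omega)$, and we claim that this residue is zero.

If $a\le2g-2-q$, then \eqref{e:same} and Riemann--Roch give $\cL(aP+2Q)=\cL(aP)$, so $ff'\omega$ is regular at $Q$. The same applies to $a'$. Otherwise $a,a'\le2g-2$. Then $Q$ is the only possible pole of $f\,dy$ and of $f'dy$, so the expansions of $f$ and $f'$ have no term in $y^{-1}$. Hence $ff'=\kappa y^{-4}+O(y^{-2})$ for a constant $\kappa$, and $ff'\omega=(\kappa y^{-2}+O(1))\,dy$. This proves the claim.

The codes of $aP+2Q$ and $a'P+2Q$ are thus orthogonal. Since $a'P+2Q-D\sim(2g-2-a)P-R_1-R_2$, formula \eqref{e:same} gives $\ell(a'P+2Q-D)=i(aP+2Q)$. The same holds with $a$ and $a'$ exchanged. By Riemann--Roch, the dimensions of the two codes add up to $a+a'+6-2g=n$. So $\bx$ dualizes the flag.

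Finally, $E\sim K+2Q-R_1-R_2$. If $E\sim K+T-T'$ for rational places $T,T'$, equal or not, then $2Q+T'\sim R_1+R_2+T$. As $q>3$, these two divisors would be equal, which is impossible.
\end{proof}

\begin{remark}
For general $G$ the canonical criterion holds much further down. The semigroup $\langle q,q+1\rangle$ at $P$ is symmetric, and it has $k(k+1)/2$ elements smaller than $kq$ when $k\le q$. So the middle gaps are $(2-\sqrt2)g+O(q)$, and in Theorem~\ref{t:general} we have $n_1\le(4-2\sqrt2)g+O(q)$, where $4-2\sqrt2<1.172$.
\end{remark}

\section{The isometry-dual property for Kummer extensions in every length}

For $n<n_0$ we have no classification for arbitrary $D$. We can give one for Galois-invariant divisors of the kind considered in \cite{BCQ1}. Let $\cF/\fq$ be given by
$$y^m=\prod_{i=1}^r(x-\alpha_i),$$
where $m,r\ge2$, $\gcd(m,r)=1$, $m\mid q-1$, and the $\alpha_i\in\fq$ are distinct. Let $P$ be the place at infinity and $Q_i$ the place over $x=\alpha_i$. Fix $1\le k<r$, and let $\xi_1,\dots,\xi_s\in\fq$, with $s\ge1$, be distinct values of $x$ that split completely. We take
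$$G=\sum_{i=1}^kb_iQ_i,\qquad D=\sum_{i=k+1}^rQ_i+\sum_{j=1}^s(x-\xi_j)_0,\qquad n=r-k+ms.$$
The setting of \cite{BCQ1} is $k=1$. (For $s=0$ one gets a flag of Reed--Solomon codes, which is always isometry-dual.) Multiplying by powers of the functions $x-\alpha_i$ with $i\le k$, we may assume $0\le b_i<m$.

Write $[\,\cdot\,]$ for $1$ if the enclosed condition holds and for $0$ otherwise. For $0\le t<m$ put
$$z_t=y^t\prod_{i\le k}(x-\alpha_i)^{-[t+b_i\ge m]},\qquad \rho(t,j)=-v_P(x^jz_t)=rt+mj-m\sum_{i\le k}[t+b_i\ge m].$$
The numbers $\rho(t,j)$ are pairwise distinct. By Maharaj's decomposition \cite[Theorem 2.2]{M}, the functions $x^jz_t$ with $j\ge0$ and $\rho(t,j)\le a$ form a basis of $\cL(aP+G)$.

Put $s_0=s+r-k$, and $s_t=s$ for $t\ne0$. Order the set $I=\{(t,j):0\le t<m,\ 0\le j<s_t\}$ by $\rho$, and consider its involution
$$(t,j)^*=(-t\bmod m,\ s_t-1-j).$$
Finally, let $f_1=\prod_{i>k}(x-\alpha_i)$. For $1\le t<m$ we have $z_tz_{m-t}=f_1v_t$, where
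$$v_t=\prod_{i\le k}(x-\alpha_i)^{\eta_{t,i}},\qquad \eta_{t,i}=1-[t+b_i\ge m]-[b_i\ge t].$$

\begin{theorem}\label{t:kummer}
For every $s\ge1$, the flag \eqref{e:flag} is isometry-dual if and only if both of the following hold.
\begin{enumerate}[(1)]
\item $v_t(\xi_1)=\dots=v_t(\xi_s)$ for $1\le t<m$.
\item The involution $*$ reverses the order of $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
The Galois group of $\cF/\fq(x)$ permutes the coordinates of $\fq^n$. Let $V_t$ be the eigenspace containing the evaluation of $z_t$, with indices read modulo $m$. Then $\dim V_t=s_t$, and the evaluations $e_{t,j}$ of $x^jz_t$, for $0\le j<s_t$, form a basis of $V_t$. So the members of the flag are the spans of the sets $\{e_\iota:\iota\in J\}$, where $J$ runs over the initial segments of $I$. Let $V_{t,j}$ be the span of $e_{t,0},\dots,e_{t,j-1}$.

We first show that a dualizing vector $\bx$ is Galois-invariant. Let $\sigma$ be in the Galois group, and write $\sigma\bx=\mathbf w\cdot\bx$. The members are $\sigma$-stable, so each has the same orthogonal for $\sigma\bx$ as for $\bx$. Hence multiplication by $\mathbf w$ preserves every member. The one-dimensional member is spanned by some $e_{t,0}$, which has no zero on the split fibers. So $\mathbf w$ is constant on the union of these fibers, and thus $\mathbf w\in V_0$. The first member containing $e_{0,0}=(1,\dots,1)$ contains $\mathbf w$ and meets $V_0$ in $V_{0,1}$. So $\mathbf w$ is constant. Since $\sigma$ fixes $Q_r$, this constant is $1$.

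Now let $\bx\in(\fq^*)^n$ be invariant. Then $V_t$ is orthogonal to $V_{t'}$ unless $t+t'\equiv0\pmod m$, and $V_t$ is perfectly paired with $V_{-t}$. Every $V_{t,j}$ is the $V_t$-component of a member. So a dualizing vector must satisfy $V_{t,j}^\xp\cap V_{-t}=V_{-t,s_t-j}$ for all $t$ and $j$. This is equivalent to
\begin{equation}\label{e:blocks}
\varphi(p(x)z_tz_{-t})=0\qquad\text{for all $t$ and all polynomials $p$ with }\deg p\le s_t-2.
\end{equation}
If \eqref{e:blocks} holds, the orthogonal of the member given by $J$ is spanned by the $e_\iota$ with $\iota\notin J^*$. This is a member for every $J$ exactly when (2) holds.

It remains to show that \eqref{e:blocks} has an invariant solution in $(\fq^*)^n$ if and only if (1) holds. We use a consequence of Lagrange interpolation. If a polynomial $W$ of degree $\nu$ has $\nu$ distinct roots $\zeta$, then the weights on these roots that annihilate all polynomials of degree at most $\nu-2$ are the multiples of $(1/W'(\zeta))_\zeta$.

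Let $U=\prod_j(x-\xi_j)$. For $t=0$, condition \eqref{e:blocks} says that the entries of $\bx$ over each root $\zeta$ of $Uf_1$ add up to $\lambda/(Uf_1)'(\zeta)$, for a constant $\lambda$. Each $\lambda\ne0$ determines one invariant vector, and its entries are nonzero. For this vector and $t\ne0$,
$$\varphi(p(x)z_tz_{-t})=\lambda\sum_{j=1}^s\frac{p(\xi_j)v_t(\xi_j)}{U'(\xi_j)}.$$
This vanishes for all $p$ of degree at most $s-2$ if and only if $v_t(\xi_j)$ does not depend on $j$.
\end{proof}

\begin{corollary}\label{c:kummer}
If $s\ge k$, the flag \eqref{e:flag} is isometry-dual if and only if $m$ divides $2b_i+1$ for $i=1,\dots,k$. In particular, for every $s\ge1$ and every $b\in\Z$, the flag of two-point codes $C_\cL(D,aP+bQ_1)$ is isometry-dual if and only if $m$ divides $2b+1$.
\end{corollary}
\begin{proof}
For $0\le b_i<m$, the divisibility means $2b_i+1=m$. If this holds for all $i$, then $v_t=1$ for all $t$, and $\rho(\iota)+\rho(\iota^*)=m(s_0-1)$ for all $\iota\in I$. So Theorem~\ref{t:kummer} applies.

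Conversely, assume that the flag is isometry-dual and that $2b_i+1\ne m$ for some $i$. Take $t=b_i+1$ if $2b_i+1<m$, and $t=b_i$ otherwise. Then $1\le t<m$ and $\eta_{t,i}\ne0$. So $v_t$ is a nonconstant rational function of degree at most $k$, and it takes one value at $s\ge k$ points. This forces $s=k$, hence $s_0=r$, and it forces $\eta_{t,1},\dots,\eta_{t,k}$ to be all $1$ or all $-1$. Let $j=\lfloor rt/m\rfloor$. Then $0\le j<r$ and $mj<rt<m(j+1)$.

If all the exponents are $1$, then
$$\rho(0,j)=mj<rt=\rho(t,0),\qquad \rho((0,j)^*)=m(r-1-j)<r(m-t)\le\rho((t,0)^*).$$
If all of them are $-1$, then
\begin{gather*}
\rho(t,s-1)=rt-m<mj=\rho(0,j),\\
\rho((t,s-1)^*)=r(m-t)-mk<m(r-1-j)=\rho((0,j)^*).
\end{gather*}
In both cases $*$ does not reverse the order, a contradiction.
\end{proof}

\begin{remark}
The papers \cite{BCQ1,BCQ2} assume $r<m$. In that case $s<k$ implies $n\le r-m+k(m-1)<(r-1)(m-1)=2g$. So Corollary~\ref{c:kummer} covers every length $n\ge2g+2$, and for two-point codes it applies from $n=m+r-1$ on.
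\end{remark}

\begin{example}
The hypothesis $s\ge k$ cannot be dropped from Corollary~\ref{c:kummer}. Take $k=2$, $s=1$, and $b_1+b_2=m-1$ with $b_1\ne b_2$. Condition (1) of Theorem~\ref{t:kummer} is empty. Also $\eta_{t,1}+\eta_{t,2}=0$ for all $t$, so $\rho(\iota)+\rho(\iota^*)$ is constant and condition (2) holds. The flag is isometry-dual, although $m$ divides neither $2b_1+1$ nor $2b_2+1$.
\end{example}

\end{document}
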